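\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[1-D symmetry for sums of fractional Laplacians]
{1-D symmetry of phase transitions for sums of fractional Laplacians up to dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider layer solutions of Allen--Cahn equations driven by an arbitrary superposition of fractional Laplacians, with lowest exponent $s_*$. Cabr\'e and Serra proved that they are one-dimensional in $\R^2$, and in $\R^3$ if $s_*\ge1/2$. We remove the restriction on $s_*$ in $\R^3$, and we reach dimension eight when $s_*>1/2-\eps_0$. For $s_*\ge1/2$ the new cases require nondegenerate wells. For $s_*<1/2$ the wells may be arbitrarily degenerate, which is new even for a single fractional Laplacian. The main step is a Liouville-type theorem for asymptotically flat minimizers in every dimension. Its proof rests on a calibration and uses neither barriers nor an extension problem.
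\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the nonlocal Allen--Cahn equation
\begin{equation}\label{eq}
Lu+W'(u)=0\quad\text{in }\R^n,\qquad L=\int(-\Delta)^s\,d\mu(s),
\end{equation}
where $\mu$ is a probability measure on $(0,1)$ with
\[
s_*:=\inf\supp\mu>0 .
\]
The model operator is a finite sum $\sum_i\mu_i(-\Delta)^{s_i}$. However, $\mu$ need not have an atom at $s_*$, and its support may accumulate at $1$. The potential satisfies
\[
W\in C^3(\R),\qquad W(\pm1)=0,\qquad W>0\ \text{ elsewhere}.
\]
A \emph{layer solution} is a bounded solution of \eqref{eq} such that
\[
u_{x_n}\ge0\quad\text{and}\quad\lim_{x_n\to\pm\infty}u(x',x_n)=\pm1\quad\text{for each }x'\in\R^{n-1}.
\]
It has \emph{1-D symmetry} if $u(x)=u_0(e\cdot x)$ for a unit vector $e$ and a layer solution $u_0$ in $\R$.

Under these hypotheses, Cabr\'e and Serra \cite[Theorem 1.1]{CS} proved that layer solutions have 1-D symmetry if $n=2$, or if $n=3$ and $s_*\ge1/2$. Our main result is the following.

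\begin{thm}\label{main}
There is an absolute constant $\eps_0>0$ such that every layer solution of \eqref{eq} has 1-D symmetry in each of the following cases:
\begin{enumerate}
\item[(a)] $n\le3$, with no restriction on $s_*$;
\item[(b)] $n\le8$, $s_*\ge1/2$, and $W''(\pm1)>0$;
\item[(c)] $n\le8$ and $1/2-\eps_0<s_*<1/2$;
\item[(d)] $n=4$ and $s_*<\eps_0$.
\end{enumerate}
\end{thm}

The restrictions on $n$ come only from the classification of minimizing cones; see Theorem \ref{general}. Case (d), and only that case, uses the recent preprint of Tsiamis \cite{Ts}.

The question goes back to De Giorgi's conjecture for the Laplacian. It was proved for $n=2$ by Ghoussoub and Gui \cite{GG}, for $n=3$ by Ambrosio and Cabr\'e \cite{AC}, and for layer solutions with $n\le8$ by Savin \cite{S1}. Recent preprints remove the assumption on the limits, for $n=4$ in \cite{CFFFS,LLW} and for $n\le 8$ in \cite{OAI}.

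For a single fractional Laplacian and nondegenerate wells, symmetry of layer solutions was proved by Savin \cite{S2,S3} for $s\ge1/2$ and $n\le8$. For $s<1/2$, Dipierro, Serra and Valdinoci \cite{DSV} reduced it to the flatness of minimizing cones. They obtained it in this way for $n=3$, and for $n\le8$ when $s$ is close to $1/2$. Results without the limits, or for stable solutions, can be found in \cite{CC,DFV,FS,CCS,DSTV,Ts}. All these papers deal with homogeneous operators. For genuine sums in \eqref{eq} we know of no result beyond the range of $n$ and $s_*$ in \cite{CS}. The method of \cite{CS} needs the energy in $B_R$ to grow essentially no faster than $R^2\log R$, and this fails outside that range, even for one-dimensional solutions. To our knowledge, cases (a), (c) and (d) with $s_*<1/2$ are also new for $L=(-\Delta)^s$ when the wells are degenerate, for instance when $W(u)=(1-u^2)^4$.

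We deduce Theorem \ref{main} from two results on minimizers. Let
\[
K(h)=K(|h|)=\int c_n(s)|h|^{-n-2s}\,d\mu(s)
\]
be the kernel of $L$, where $c_n(s)\asymp s(1-s)$ is the usual normalizing constant. With $Q(\Omega)=(\R^n\times\R^n)\setminus(\Omega^c\times\Omega^c)$, the energy is
\[
\cE(v,\Omega)=\frac14\iint_{Q(\Omega)}K(x-y)\bigl(v(x)-v(y)\bigr)^2dx\,dy+\int_\Omega W(v)\,dx .
\]
By a \emph{minimizer} we mean a solution $u:\R^n\to(-1,1)$ of \eqref{eq} such that $\cE(u,B)\le\cE(v,B)$ for every ball $B$ and every Lipschitz $v:\R^n\to[-1,1]$ equal to $u$ outside $B$. The first result is a Liouville-type theorem. It requires that
\begin{equation}\label{H}
\text{either}\quad s_*<1/2\quad\text{or}\quad W''(\pm1)>0 .
\end{equation}

\begin{thm}\label{flat}
Let $n\ge3$ and assume \eqref{H}. If $u$ is a minimizer and
\begin{equation}\label{asflat}
\lim_{R\to\infty}\ \min_{|e|=1}\fint_{B_R}|u(x)-\sign(e\cdot x)|\,dx=0,
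\end{equation}
then $u$ has 1-D symmetry.
\end{thm}

The second result identifies the blow-downs. For $s\ge1/2$ let $\Per_s=\Per$ be the classical perimeter, and for $s<1/2$ let
\[
\Per_s(E,\Omega)=\frac12\iint_{Q(\Omega)}\frac{|\one_E(x)-\one_E(y)|}{|x-y|^{n+2s}}\,dx\,dy
\]
be the fractional perimeter of \cite{CRS}. We call a set \emph{$s$-minimizing} if it minimizes $\Per_s$ under compact perturbations. For $\mu=\delta_s$ the next statement is due to Savin and Valdinoci \cite{SV1}.

\begin{prop}\label{blowdown}
Let $n\ge3$, let $u_k$ be minimizers, and let $R_k\to\infty$. Then a subsequence of $u_k(R_k\,\cdot)$ converges in $L^1_{\rm loc}$ to $\one_E-\one_{E^c}$, where $E$ is $s_*$-minimizing (possibly $\emptyset$ or $\R^n$).
\end{prop}

The flatness theorems of \cite{S2,S3,DSV} are proved with barriers; the one in \cite{DSV} does not require minimality. We argue instead with energies, in the spirit of De Giorgi's harmonic approximation and of Wang's proof \cite{Wa} of Savin's theorem. The translates of the one-dimensional solution define a calibration, as in Cabr\'e, Erneta and Felipe-Navarro \cite{CEF}. Subtracting it from $\cE$ leaves a nonnegative functional with no potential term, which counts the pairs of points that the subgraph of $u$ separates in the wrong order. For this functional we prove a Caccioppoli inequality and a reverse H\"older inequality (Proposition \ref{key}). They have no additive error, so they remain useful however close $u$ is to a one-dimensional solution. A single compactness argument then gives Theorem \ref{flat}.

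Section \ref{s2} contains the construction of the one-dimensional solution and of the calibration. Proposition \ref{blowdown} is proved in Section \ref{s3}, and the two inequalities just mentioned in Section \ref{s4}. In Section \ref{s5} we prove Theorem \ref{flat} and then Theorem \ref{main}.

\section{Existence and minimality of layer solutions}\label{s2}

From now on $n\ge3$. Positive constants $c,C$ depend on $n,\mu,W$, and subscripts indicate further dependence. By \cite[Proposition 1.3]{CS}, distributional solutions of \eqref{eq} with $|u|\le1$ satisfy $\|u\|_{C^{2,\alpha}(\R^n)}\le C$ for some $\alpha>0$.

We first record some properties of the kernel. We have $\int\min\{1,|h|^2\}K<\infty$ and
\begin{equation}\label{K1}
t^{-n-2}K(r)\le K(tr)\le t^{-n-2s_*}K(r)\quad(t\ge1),\qquad|\nabla K(h)|\le(n+2)\frac{K(h)}{|h|}.
\end{equation}
Set
\[
\kappa(R)=\int_{B_R}\min\{|h|,|h|^2\}K(h)\,dh,\qquad\gamma=(1-2s_*)_+,\qquad c_*=\frac{\gamma}{|\partial B_1|}.
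\]
As $R\to\infty$, the probability measures proportional to $c_n(s)R^{-2s}d\mu(s)$ converge to $\delta_{s_*}$. This gives the first limit below, and the other two follow from Karamata's theorem:
\begin{equation}\label{K2}
\frac{K(tR)}{K(R)}\to t^{-n-2s_*},\qquad\frac{\kappa(tR)}{\kappa(R)}\to t^\gamma,\qquad\frac{R^{n+1}K(R)}{\kappa(R)}\to c_*\qquad(t>0).
\end{equation}
In particular $\kappa(R)=o(R)$, and $R^{n+1}K(R)\le C\kappa(R)$ for $R\ge1$. For $r\ge2$ write $r_j=2^{-j}r$, $j\ge0$, and $A_r=B_r\setminus B_{r/2}$. By \eqref{K1},
\begin{equation}\label{K3}
\sum_{r_j\ge2}r_j^{n+1}K(r_j)\ge c\,\kappa(r),\qquad\sum_{r_j\ge2}r_j^{n}K(r_j)\le C .
\end{equation}

A one-dimensional layer is constructed in \cite{CS} for even $W$. We need it in general.

\begin{lem}\label{1D}
There is a layer solution $U$ in $\R$, and $U'>0$.
\end{lem}

\begin{proof}
On functions of one variable, $L$ has kernel $K_1(t)=\int_{\R^{n-1}}K(h',t)\,dh'$. Let $F_j$ be the energy on all of $\R$ with kernel $K_1\one_{\{1/j<|t|<j\}}$. For an even, nonnegative, integrable kernel with finite first moment, Alberti and Bellettini \cite{AB} proved that the energy has a nondecreasing minimizer among functions $\R\to[-1,1]$ with limits $\pm1$ at $\pm\infty$. Let $U_j$ be this minimizer for $F_j$, translated so that it changes sign at $0$.

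Let $\psi(t)=\max\{-1,\min\{1,R+1-|t|\}\}$. We have
\[
F_j(U_j\vee\psi)+F_j(U_j\wedge\psi)\le F_j(U_j)+F_j(\psi)\quad\text{and}\quad F_j(U_j)\le F_j(U_j\vee\psi).
\]
Hence, uniformly in $j$,
\[
\int_{-R}^RW(U_j)\le F_j(\psi)\le C+C\int K_1(t)\min\{t^2,|t|,R\}\,dt=o(R).
\]
By Helly's theorem a subsequence of $U_j$ converges to a nondecreasing distributional solution $U$, with $tU(t)\ge0$ and $\int_{-R}^RW(U)=o(R)$. Therefore $U(\pm\infty)=\pm1$.

Finally, $U'\in L^1$ satisfies $(L+C)U'=(C-W''(U))U'\ge U'$ for large $C$. The symbol of $L$ is an unbounded Bernstein function of $|\xi|^2$, so $(L+C)^{-1}$ is the convolution with a positive mixture of Gaussians. Thus $U'>0$.
\end{proof}

We fix $U$ and put $\rho=U'$. This function is positive, bounded and Lipschitz, and $\int\rho=2$. Since $n\ge3$, the coordinate $h_n$ of a uniformly distributed point of $\partial B_r$ has density at most $C/r$. So for $p\in\R$ and $r>0$,
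\begin{equation}\label{sph}
\fint_{\partial B_r}\rho(p+h_n)\le C\min\{1,1/r\},\qquad\int_{B_r}K(h)|h|^2\rho(p+h_n)\,dh\le C\kappa(r).
\end{equation}
Also, for $t>0$ and $R\ge1$,
\begin{equation}\label{shift}
cR^{n-1}\min\{t,R\}\le\int_{B_R}\bigl(U(x_n+t)-U(x_n)\bigr)dx\le CR^{n-1}t,
\end{equation}
and the upper bound holds for balls with any center.

We turn to the calibration, which is a form of the one in \cite{CEF}. Let $V$ be a layer solution in $\R^n$ and $V^t=V(\cdot+te_n)$. The function $V$ is strictly increasing in $x_n$. Indeed, if $V^t-V\ge0$ vanished at a point for some $t>0$, the equation at that point would force $V^t\equiv V$. So for $x,y\in\R^n$ there is an increasing homeomorphism $m_{xy}$ of $[-1,1]$ with $m_{xy}(V^t(x))=V^t(y)$ for all $t$. Its inverse is $m_{yx}$, and $|m_{xy}(a)-a|\le C|x-y|$. Define
\[
D_{xy}(a,b)=\int_{m_{yx}(b)}^a\bigl(m_{xy}(a')-b\bigr)\,da',\qquad D[v](x,y)=D_{xy}(v(x),v(y)).
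\]
Then $0\le D_{xy}(a,b)\le\min\{4,(|a-b|+C|x-y|)^2\}$, $D[V]=0$, and
\begin{equation}\label{dD}
\partial_aD_{xy}=m_{xy}(a)-b,\qquad\partial_bD_{xy}=m_{yx}(b)-a .
\end{equation}

\begin{lem}\label{calib}
If $v_1,v_2:\R^n\to[-1,1]$ are Lipschitz and agree outside a ball $B$, then
\[
\cE(v_1,B)-\cE(v_2,B)=\frac12\iint_{Q(B)}K(x-y)\bigl(D[v_1]-D[v_2]\bigr)\,dx\,dy .
\]
In particular, every layer solution is a minimizer.
\end{lem}

\begin{proof}
By \eqref{dD}, up to a function of $(x,y)$ alone,
\[
\tfrac12(a-b)^2-D_{xy}(a,b)=\int_0^a\bigl(a'-m_{xy}(a')\bigr)da'+\int_0^b\bigl(b'-m_{yx}(b')\bigr)db' .
\]
Hence the difference of the kinetic energies, minus the right-hand side in the statement, equals
\[
\lim_{\eps\to0}\int_Bdx\int_{v_2(x)}^{v_1(x)}da\int_{|x-y|>\eps}K(x-y)\bigl(a-m_{xy}(a)\bigr)\,dy .
\]
For $a=V^t(x)$ the inner integral converges uniformly to $LV^t(x)=-W'(a)$, and the identity follows. The last assertion is the case $v_2=V$.
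\end{proof}

\section{Energy estimates and blow-downs}\label{s3}

In this section we prove Proposition \ref{blowdown}, using two lemmas.

\begin{lem}\label{glue}
Let $u$ be a minimizer, let $v:\R^n\to[-1,1]$ have Lipschitz constant at most $C_0:=1+\|\rho\|_\infty$, and let $R_2\ge R_1+2>2$. Then
\[
\cE(u,B_{R_1})\le\cE(v,B_{R_2})+\frac{C}{R_2-R_1}\Bigl(\kappa(R_2)\int_{B_{2R_2}\setminus B_{R_1}}|u-v|+R_2^{n+1}\int_{B_{2R_2}^c}K|u-v|\Bigr).
\]
\end{lem}

\begin{proof}
For $R_1<r<R_2-1$ let $\eta_r(x)=\min\{1,(r+1-|x|)_+\}$ and $v_r=\eta_rv+(1-\eta_r)u$. Write $\delta f=f(x)-f(y)$ and order each pair so that $|x|\le|y|$. From
\[
\delta v_r=\eta_r(x)\,\delta v+(1-\eta_r(x))\,\delta u+(v-u)(y)\,\delta\eta_r
\]
and convexity we obtain
\[
(\delta v_r)^2-(\delta u)^2\le\eta_r(x)\bigl((\delta v)^2-(\delta u)^2\bigr)+C\min\{1,|x-y|\}\,|\delta\eta_r|\,|u-v|(y).
\]
Moreover $W(v_r)-W(u)\le\eta_r(W(v)-W(u))+C|u-v|\one_{B_{r+1}\setminus B_r}$. Now compare $u$ with $v_r$, use $\one_{B_{R_1}}\le\eta_r\le\one_{B_{R_2}}$, and average in $r$. The lemma follows because $\int|\delta\eta_r|\,dr\le\min\{|x-y|,R_2\}$, and $\delta\eta_r=0$ unless $|x|<R_2$ and $|y|>R_1$.
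\end{proof}

Taking $v\equiv1$ we find, for every minimizer and $R\ge2$,
\begin{equation}\label{energy}
\cE(u,B_R)\le C\kappa(R)R^{n-1}.
\end{equation}

\begin{lem}\label{transl}
Let $u$ be a minimizer, $f=\one_{\{u>0\}}$, and $2\le r\le R$. Then
\[
N:=\frac1r\fint_{A_r}\int_{B_R}|f(x+h)-f(x)|\,dx\,dh\le\frac{C}{\kappa(r)}\,\cE(u,B_{3R}).
\]
\end{lem}

\begin{proof}
We have $|f(x)-f(y)|\le C\bigl[(u(x)-u(y))^2+W(u(x))+W(u(y))\bigr]$. Dividing $h$ into $2^j$ equal steps gives
\[
r_jN\le C\fint_{A_{r_j}}\int_{B_{2R}}\bigl(u(x+h)-u(x)\bigr)^2dx\,dh+C\int_{B_{3R}}W(u).
\]
Multiply by $r_j^nK(r_j)$, sum over $r_j\ge2$, and use \eqref{K3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{blowdown}]
We pass to subsequences freely. Put
\[
\cE_k(v,\Omega)=\frac{\cE(v,R_k\Omega)}{\kappa(R_k)R_k^{n-1}} .
\]

\emph{Step 1. Compactness.} Let $f_k=\one_{\{u_k(R_k\cdot)>0\}}$ and let $\eta_\delta=\delta^{-n}\eta_1(\cdot/\delta)$ be a mollifier supported in $A_\delta$. For $\delta<1\le M$ and large $k$, Lemma \ref{transl} gives
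\begin{equation}\label{moll}
\|f_k-f_k*\eta_\delta\|_{L^1(B_M)}+\delta\|\nabla(f_k*\eta_\delta)\|_{L^1(B_M)}\le C\delta\,\frac{\kappa(R_k)}{\kappa(\delta R_k)}\,\cE_k(u_k,B_{3M}).
\end{equation}
By \eqref{K2} and \eqref{energy}, the upper limit of the right-hand side is at most $C_M\delta^{1-\gamma}$. So $f_k\to\one_E$ in $L^1_{\rm loc}$ for some set $E$. Since $\int_{B_M}W(u_k(R_k\cdot))\le C_M\kappa(R_k)/R_k\to0$, we get $u_k(R_k\cdot)\to\bar u:=\one_E-\one_{E^c}$. If $s_*\ge1/2$, then $\gamma=0$ and \eqref{moll} also yields
\begin{equation}\label{BV}
\Per(E,B_M)\le C\liminf_k\cE_k(u_k,B_{3M})<\infty .
\end{equation}

If $v_k$ are as in Lemma \ref{glue} and $v_k(R_k\cdot)\to\bar v$ in $L^1_{\rm loc}$, then for $r<r'$
\begin{multline}\label{limglue}
\limsup_k\bigl[\cE_k(u_k,B_{r})-\cE_k(v_k,B_{r'})\bigr]\\
\le\frac{C}{r'-r}\Bigl((r')^\gamma\int_{B_{2r'}\setminus B_{r}}|\bar u-\bar v|+c_*(r')^{n+1}\int_{B^c_{2r'}}\frac{|\bar u-\bar v|}{|y|^{n+2s_*}}\,dy\Bigr).
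\end{multline}

\emph{Step 2. The case $s_*<1/2$.} By \eqref{K2} and Fatou's lemma,
\[
\liminf_k\cE_k(u_k,B_r)\ge2c_*\Per_{s_*}(E,B_r).
\]
Let $F$ be a smooth bounded set, let $d_k$ be the signed distance to $\partial(R_kF)$, positive inside, and let $v_k=\max\{-1,\min\{1,d_k\}\}$. The potential term contributes at most $C_F/\kappa(R_k)\to0$ to $\cE_k(v_k,B_{r'})$. The pairs with $|x-y|<\delta R_k$ contribute at most $C_F\kappa(\delta R_k)/\kappa(R_k)\to C_F\delta^\gamma$. Dominated convergence applies to the other pairs, so $\cE_k(v_k,B_{r'})\to2c_*\Per_{s_*}(F,B_{r'})$. By \eqref{limglue},
\[
\Per_{s_*}(E,B_r)\le\Per_{s_*}(F,B_{r'})+C_{r,r'}\int_{(E\triangle F)\setminus B_r}|y|^{-n-2s_*}dy .
\]
Sets of locally finite fractional perimeter can be approximated by smooth sets, locally in measure and in perimeter \cite{Lo}. So the inequality holds for all such $F$. Taking $F=E$ outside $B_r$ and letting $r'\downarrow r$, we see that $E$ is $s_*$-minimizing.

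\emph{Step 3. The case $s_*\ge1/2$.} Now $\gamma=c_*=0$. Let
\[
\mathbf e[v](x)=\frac14\int K(h)\bigl(v(x+h)-v(x)\bigr)^2dh+W(v(x)),\qquad\lambda_k[v](\Omega)=\frac{\int_{R_k\Omega}\mathbf e[v]}{\kappa(R_k)R_k^{n-1}} .
\]
Pairs with $|x-y|>\delta R_k$ are negligible because $c_*=0$. Hence
\[
\lambda_k[v](B_r)\le\cE_k(v,B_r)\le\lambda_k[v](B_{r+\delta})+o(1).
\]
If $\lambda_k[u_k]\rightharpoonup\lambda$ and $\lambda_k[v_k]\rightharpoonup\lambda'$, then \eqref{limglue} becomes
\begin{equation}\label{measglue}
\lambda(B_r)\le\lambda'(\overline{B_{r'}})+\frac C{r'-r}\int_{B_{2r'}\setminus B_r}|\bar u-\bar v| .
\end{equation}
This holds for every sequence of minimizers and for balls with any center.

Consider first the minimizer $U(x_n)$, whose energy density is a function $\mathbf e_1(x_n)$. By \eqref{energy}, the measures $\vartheta_k=R_k\mathbf e_1(R_kt)\,dt/\kappa(R_k)$ are locally bounded on $\R$. By \eqref{measglue} with $v_k\equiv\pm1$, their limit has the form $\theta\delta_0$, and $\theta>0$ by \eqref{BV}.

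For the lower bound we use the blow-up method of \cite{FM}. Let $x_0$ be a point of the reduced boundary of $E$, with inner normal $e$. Apply \eqref{measglue} around $x_0$ to the minimizers $U(e\cdot(x-R_kx_0))$, with $u_k$ as competitors and $r'=(1+\delta)r$. Letting $r\to0$ and then $\delta\to0$, we find that the lower $(n-1)$-density of $\lambda=\lim\lambda_k[u_k]$ at $x_0$ is at least $\theta$. Thus $\lambda\ge\theta\Per(E,\cdot)$.

For the upper bound let $F$ be a bounded polyhedron with signed distance $d$. Let $d_k=R_kd(\cdot/R_k)$ and $v_k=U(d_k)$. If $t=d_k(x)$, then
\[
|v_k(x+h)-v_k(x)|\le\max_\pm|U(t\pm|h|)-U(t)|.
\]
Each of these two terms is at most $|U(t+\tilde h_n)-U(t)|$ for a fixed proportion of the points $\tilde h\in\partial B_{2|h|}$. By \eqref{K1}, $\mathbf e[v_k]\le C\mathbf e_1(d_k)$. The coarea formula gives, for every ball $B$,
\[
\lambda_k[v_k](B)\le C\int\cH^{n-1}(B\cap\{d=t\})\,d\vartheta_k(t).
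\]
Each level set of $d$ lies in the boundaries of a fixed number of convex sets. So $\lambda'$ is supported in $\partial F$ and gives mass at most $C_Fr^{n-1}$ to balls of radius $r$. In particular it does not charge the $(n-2)$-skeleton of $F$. Near an interior point of a face, $v_k$ is a rigid motion of $U(x_n)$. Hence $\lambda'=\theta\Per(F,\cdot)$, and \eqref{measglue} yields
\[
\Per(E,B_r)\le\Per(F,\overline{B_{r'}})+\frac{C}{\theta(r'-r)}\,\bigl|(E\triangle F)\cap B_{2r'}\setminus B_r\bigr| .
\]
By polyhedral approximation this holds for all $F$ of locally finite perimeter. Taking $E\triangle F\Subset B_r$, with $\Per(E,\partial B_r)=0$, and letting $r'\downarrow r$ completes the proof.
\end{proof}

\section{Excess estimates}\label{s4}

In this section we compare a minimizer $u$ with $U(x_n)$, and $D$ refers to the layer $V=U(x_n)$. We write $X=(x,p)$ and $Y=(y,q)$ for points of $\R^n\times\R$, and set
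\[
d\nu=\rho(p)\,dx\,dp,\qquad\sigma(X)=p-x_n,\qquad\Sigma=\{U(p)<u(x)\},\qquad\chi=\one_\Sigma-\one_{\{\sigma<0\}}.
\]
Thus $\Sigma$ is the subgraph of $u$, the set $\{\sigma<t\}$ is the subgraph of $U(x_n+t)$, and
\[
\int|\chi(x,p)|\rho(p)\,dp=|u(x)-U(x_n)|.
\]
Call the pair $(X,Y)$ \emph{inverted} if $X\in\Sigma$, $Y\notin\Sigma$ and $\sigma(X)>\sigma(Y)$. Let $\Theta(X,Y)$ be the indicator function of inverted pairs. Since $m_{xy}(U(p))=U(p+y_n-x_n)$, we have
\begin{equation}\label{cut}
D[u](x,y)=\iint\bigl(\Theta(X,Y)+\Theta(Y,X)\bigr)\rho(p)\rho(q)\,dp\,dq,
\end{equation}
and likewise for any other function in place of $u$. With $\omega(x)=(1+|x|)^{-n-2s_*}$, define
\[
T(R)=R^{1-n}\int_{\R^n}|u(x)-U(x_n)|\,\omega(x/R)\,dx,\qquad\cD(R)=\iint_{B_R\times B_R}K(x-y)D[u]\,dx\,dy .
\]
The quantity $T(R)$ is an average height of the interface at scale $R$.

\begin{prop}\label{key}
Assume \eqref{H}. There are $R_0$ and $C$ such that, if $u$ is a minimizer, $R\ge R_0$, $a>0$ and $T(R)\le a\le R$, then
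\[
\int_{\{|x|<R\}}|\chi|\min\{|\sigma|,R\}^2\,d\nu\le Ca^3R^{n-1}\qquad\text{and}\qquad\cD(R)\le Ca^2\kappa(R)R^{n-3}.
\]
\end{prop}

The proof needs two lemmas. Write $T=T(R)$ and $\beta(t)=\min\{t_+,R\}$, and set
\begin{gather*}
G(x,t)=\int K(x-y)\bigl(U(y_n+t)-u(y)\bigr)_+dy,\\
H=H(R)=R^{1-n}\int_\Sigma e^{-|x|/R}\beta(\sigma)^2d\nu,\qquad I=\int_\Sigma e^{-|x|/R}\beta(\sigma)\,G(x,\sigma)\,d\nu .
\end{gather*}
Note that $H(R)\le CR^3$, and that $G(x,\sigma(X))=\int K(x-y)\Theta(X,Y)\,d\nu(Y)$ for $X\in\Sigma$. By \eqref{K1}, for $0<\delta\le1$,
\begin{equation}\label{far}
\int_{|x-y|>\delta R}K(x-y)|u(y)-U(y_n)|\,dy\le C_\delta K(R)R^{n-1}T\,(1+|x|/R)^{n+2}.
\end{equation}
Restricting the integral in $G$ to $B_R$ and using \eqref{shift}, we also have
\begin{equation}\label{gain}
G(x,t)\ge c_MK(R)R^{n-1}\bigl(\beta(t)-CT\bigr)\qquad\text{for }|x|\le MR .
\end{equation}

The first lemma is a Caccioppoli inequality. Its left-hand side plays the role of the extra nonlocal term in the fractional De Giorgi classes of \cite{Co}.

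\begin{lem}\label{cacc}
If $0<\delta\le1$ and $\delta R\ge1$, then
$I\le R^{n-3}\bigl(C\kappa(\delta R)H+C_\delta\,\kappa(R)T^3\bigr)$.
\end{lem}

\begin{proof}
Let $\eta(X)=\exp\bigl((U(p)-|x|)/R\bigr)$ and $\phi=\beta(\sigma)\eta$. Recall that $C_0=1+\|\rho\|_\infty$. If $U(q)\ge U(p)+C_0|x-y|$, then $\sigma(Y)\ge\sigma(X)$ and $\eta(Y)\ge\eta(X)$, so $\phi(Y)\ge\phi(X)$. Hence for $\tau>0$ we can write $\{\phi>\tau\}=\{U(p)>v_\tau(x)\}$, where $v_\tau:\R^n\to[-1,1]$ is Lipschitz and equals $1$ outside a ball.

Compare $u$ with $u\wedge v_\tau$, whose subgraph is $\Sigma$ with $S_\tau=\Sigma\cap\{\phi>\tau\}$ removed. By Lemma \ref{calib} and \eqref{cut}, the inverted pairs that disappear weigh no more than those that appear:
\[
\int_{S_\tau}G(x,\sigma)\,d\nu\le\int_{S_\tau}\int_{\Sigma\setminus S_\tau}K(x-y)\one_{\{\sigma(Y)>\sigma(X)\}}\,d\nu(Y)\,d\nu(X).
\]
Integration in $\tau$ gives
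\begin{equation}\label{c1}
cI\le\int_\Sigma\int_\Sigma K(x-y)\bigl(\phi(X)-\phi(Y)\bigr)_+\one_{\{\sigma(Y)>\sigma(X)\}}\,d\nu(Y)\,d\nu(X).
\end{equation}

Fix $X\in\Sigma$ with $\beta:=\beta(\sigma(X))>0$. Let $Y=(x+h,q)$, with $|h|\le\delta R$, be a point where the integrand is positive. Then $q>p+h_n$, so $\eta(Y)\ge e^{-C_0|h|/R}\eta(X)$. It follows that
\[
\phi(X)-\phi(Y)\le C_0\frac{|h|}R\,\phi(X)\qquad\text{and}\qquad\beta(\sigma(Y))<e^{C_0|h|/R}\beta .
\]
We claim that the $\rho\,dq$-measure of the set of such $q$, averaged over the sphere $|h|=r$, is at most $C(\beta/R)\min\{r,1\}$. If $\beta\le e^{-C_0}R$, the last inequality gives $0<q-p-h_n<C\beta r/R$, and the claim follows from \eqref{sph}. If $\beta>e^{-C_0}R$, we use that necessarily $\eta(Y)<\eta(X)$. This gives $U(p)-C_0r\le U(q)\le U(p)+r$, and the claim follows again.

So the points with $|h|\le\delta R$ contribute at most $C\kappa(\delta R)R^{-2}\beta\,\phi(X)$ to the inner integral in \eqref{c1}. The other points $Y$ lie in $\Sigma\cap\{\sigma>0\}$, and are controlled by \eqref{far}. Therefore
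\[
I\le R^{-2}\int_\Sigma e^{-|x|/R}\Bigl(C\kappa(\delta R)\beta(\sigma)^2+C_\delta\,\kappa(R)\,\beta(\sigma)\,T\,(1+|x|/R)^{n+2}\Bigr)d\nu .
\]
We conclude by Young's inequality, since $\kappa(R)\le C_\delta\kappa(\delta R)$ and
\[
\int_{\Sigma\cap\{\sigma>0\}}e^{-|x|/R}(1+|x|/R)^{2n+4}\,d\nu\le CTR^{n-1}.\qedhere
\]
\end{proof}

The second lemma collects the interactions of all lengths below $r$ at the single length $r$. It uses subadditivity under translations, an idea familiar from \cite{BBM}. Given $P\ge1$, put
\begin{equation}\label{g}
g(\xi)=\fint_{-P}^P\one_\Sigma(\xi+pe_n,p)\,dp\in[0,1],\qquad A_r^+=A_r\cap\{h_n>0\}.
\end{equation}
Observe that $\sigma(\xi+pe_n,p)=-\xi_n$.

\begin{lem}\label{chain}
Let $w:\R\to[0,\infty)$ be nondecreasing, $2\le r\le S$, and $P\le S$. Then
\begin{multline*}
\frac{\kappa(r)}{r^{n+1}}\int_{B_S}\int_{A_r^+}w(-\xi_n-h_n)\,g(\xi)\bigl(1-g(\xi+h)\bigr)\,dh\,d\xi\\
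\le C_P\iint_{\{|x|,|y|<3S\}}K(x-y)\,w(\sigma(X))\,\Theta(X,Y)\,d\nu\,d\nu .
\end{multline*}
\end{lem}

\begin{proof}
For $h_n>0$ let $J(h)$ be the integral of $w(-\xi_n)g(\xi)(1-g(\xi+h))$ over the set where $\xi,\xi+h\in B_{2S}$. We have $\rho\ge c_P$ on $[-P,P]$, and $K(|h|+2P)\ge c_PK(h)$ for $|h|\ge1$. So the last integral in the statement is at least $c_P\int_{\{|h|\ge1,\,h_n>0\}}KJ\,dh$.

Numbers in $[0,1]$ satisfy $g_1(1-g_3)\le g_1(1-g_2)+g_2(1-g_3)$. Divide $h\in A_r^+$ into $2^j$ equal steps and use the monotonicity of $w$. This bounds the double integral on the left by $2^{j(n+1)}\int_{A^+_{r_j}}J$. Multiply by $2^{-j(n+1)}K(r_j)$, sum over $r_j\ge2$, and use \eqref{K3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The main point is that, for each $M\ge1$, there is $R_M$ such that
\begin{equation}\label{claim}
H_M:=R^{1-n}\int_{\Sigma\cap\{|x|<MR\}}\beta(\sigma)^2d\nu\le\frac12H+C_MT^3\qquad\text{for }R\ge R_M .
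\end{equation}
We will use repeatedly that $\nu(\Sigma\cap\{\sigma>0,\ |x|<MR\})\le C_MTR^{n-1}$. In particular, for any $N$, the points where $\beta(\sigma)\le NT$ contribute at most $C_MN^2T^3$ to $H_M$.

\emph{Step 1. Proof of \eqref{claim} for $s_*<1/2$.} Here $K(R)R^{n-1}\ge c\kappa(R)R^{-2}$. So \eqref{gain} and Lemma \ref{cacc} give
\[
H_M\le C_M\frac{I}{\kappa(R)R^{n-3}}+C_MT^3\le C_M\frac{\kappa(\delta R)}{\kappa(R)}H+C_{M,\delta}T^3 .
\]
Since $\kappa(\delta R)/\kappa(R)\to\delta^\gamma$ and $\gamma>0$, it suffices to take $\delta$ small and then $R$ large.

\emph{Step 2. The levels $|p|<P$ for $s_*\ge1/2$.} By \eqref{H} we can fix $P\ge1$ and $c_0>0$ such that $W''(U(p))\ge c_0$ for $|p|\ge P$. Apply Lemma \ref{chain} with $w=\beta$, $S=3MR$ and $r=\delta R$, where $\delta<1$. Its right-hand side is at most $C_MI$.

Let $\xi\in B_S$ and $\beta_0=\beta(-\xi_n)>0$. The set of $h\in A_r^+$ with $h_n<\delta\beta_0/2$ has measure at least $c\delta\beta_0r^{n-1}$. On this set $\beta(-\xi_n-h_n)\ge\beta_0/2$ and $\xi_n+h_n<0$. Moreover
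\[
\int_{B_{2S}\cap\{\xi_n<0\}}g\le C_MTR^{n-1}.
\]
Consequently, if $\beta_0\ge C_{M,\delta}T$ with a large enough constant,
\[
\int_{A_r^+}\beta(-\xi_n-h_n)\bigl(1-g(\xi+h)\bigr)\,dh\ge c\,\delta\,r^{n-1}\beta_0^2 .
\]
Lemma \ref{cacc}, with $1$ in place of $\delta$, gives $I\le C\kappa(R)R^{n-3}(H+T^3)$. We obtain
\begin{equation}\label{core}
H':=R^{1-n}\int_{B_{3MR}}g(\xi)\beta(-\xi_n)^2d\xi\le C_M\,\delta\,\frac{\kappa(R)}{\kappa(\delta R)}\,H+C_{M,\delta}T^3 .
\end{equation}

\emph{Step 3. The remaining levels.} For $0<t<R$ let $U^t=U(x_n+t)$ and
\[
v_t=(u-U^t)_+=\int_\R\one_{\Sigma\cap\{\sigma>t\}}\,\rho\,dp,\qquad v_t'=\int_{-P}^P\one_{\Sigma\cap\{\sigma>t\}}\,\rho\,dp .
\]
Let $L_R$ be the operator with kernel $K\one_{B_R}$. At points where $v_t>0$ we have
\[
Lv_t=L(u-U^t)-G(\cdot,t)\qquad\text{and}\qquad W'(u)-W'(U^t)\ge c_0v_t-Cv_t'.
\]
Hence, at such points,
\[
L_Rv_t+c_0v_t\le Cv'_t-G(x,t)+\int_{|h|>R}K(h)\,v_t(x+h)\,dh .
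\]
By \eqref{far} and \eqref{gain}, the last two terms have nonpositive sum in $B_{2MR}$ if $t\ge C_MT$. Where $v_t=0$ we have $L_Rv_t\le0$. Thus $L_Rv_t+c_0v_t\le Cv_t'$ in $B_{2MR}$ for $C_MT\le t<R$. This holds in the sense of distributions, as one sees by doing the computation with the kernel $K\one_{\{|h|>\eps\}}$ and letting $\eps\to0$.

Test this inequality with a cutoff $\zeta$ such that $\one_{B_{MR}}\le\zeta\le\one_{B_{2MR}}$ and $|D^2\zeta|\le CR^{-2}$. Since $|L_R\zeta|\le C\kappa(R)R^{-1}\one_{B_{3MR}}$, we get
\[
\int_{B_{MR}}v_t\le C\int_{B_{2MR}}v_t'+C\frac{\kappa(R)}R\int_{B_{3MR}}v_t .
\]
Multiplying by $2t$ and integrating over $C_MT<t<R$ gives
\[
H_M\le CH'+C_M\frac{\kappa(R)}RH+C_MT^3 .
\]
Now $\kappa(R)/R\to0$ and $\kappa(R)/\kappa(\delta R)\to1$. So \eqref{claim} follows from \eqref{core} by taking $\delta$ small and then $R$ large.

\emph{Step 4. Conclusion.} We have $H(R)\le H_M+2^{n-1}e^{-M/2}H(2R)$. Fix $M$ with $2^ne^{-M/2}\le2^{-10}$. By \eqref{claim},
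\[
H(R)\le2^{-10}H(2R)+CT(R)^3\qquad\text{for all }R\ge R_0:=R_M.
\]
Since $T(2R)\le8T(R)$ and $H(R)\le CR^3$, iteration gives $H\le CT^3$. Then Lemma \ref{cacc} gives $I\le C\kappa(R)R^{n-3}T^3$.

Apply the last bound to $u(\cdot+ae_n)$, for which $T(R)\le Ca$ by \eqref{shift}. This translation adds $a$ to $\sigma$ and preserves inverted pairs. So every inverted pair of $u$ with $|x|<R$ and $\sigma(X)>0$ is counted with weight at least $e^{-2}a$, and
\[
\iint_{\{|x|<R,\ \sigma(X)>0\}}K(x-y)\,\Theta(X,Y)\,d\nu\,d\nu\le Ca^2\kappa(R)R^{n-3}.
\]
Finally, replace $u,U,W$ by $-u(-\,\cdot),-U(-\,\cdot),W(-\,\cdot)$. This exchanges $\Sigma$ with its complement and $\sigma$ with $-\sigma$. We obtain the first estimate on $\{\sigma<0\}$, and the last bound for the pairs with $|y|<R$ and $\sigma(Y)<0$. Every inverted pair has $\sigma(X)>0$ or $\sigma(Y)<0$, so the proof is complete.
\end{proof}

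\section{Liouville-type theorem and 1-D symmetry}\label{s5}

\begin{proof}[Proof of Theorem \ref{flat}]
Let
\[
\Exc(r)=\inf_\ell\ r^{-n}\int_{B_r}|u-U\circ\ell|,
\]
where $\ell$ ranges over affine functions with $|\nabla\ell|=1$. By \eqref{asflat}, $\Exc(r)\to0$. For large $r$ the infimum is attained at some $\ell_r$, and \eqref{asflat} forces $\ell_r(0)=o(r)$ and $\nabla\ell_r-\nabla\ell_{2r}\to0$. If $\Exc$ vanishes along a sequence $r\to\infty$, we are done. Assume instead that $\Exc(r)>0$ for all large $r$.

\emph{Step 1. Choice of scales.} Choose $R_k\ge k$ with $\Exc(R_k)\ge\frac12\sup_{r\ge k}\Exc(r)$, and put $a_k=R_k\Exc(R_k)$. We drop the index $k$ from $R$ and $a$, and all limits below are as $k\to\infty$. Thus $a/R\to0$ and $\Exc(r)\le2a/R$ for $r\ge R$.

Let $r\ge R$ and $d=\sup_{B_r}|\ell_r-\ell_{2r}|=o(r)$. The derivative of $\ell_r-\ell_{2r}$ in the direction $\nabla\ell_r$ is $\frac12|\nabla\ell_r-\nabla\ell_{2r}|^2=o(d/r)$. Since $\ell_r-\ell_{2r}$ is affine, it follows that $|\ell_r-\ell_{2r}|\ge cd$ on the normal segments of length $r/2$ centered at a fixed proportion of the points of $\{\ell_r=0\}\cap B_{r/2}$. Integrating along these segments,
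\[
c\,d\,r^{n-1}\le\int_{B_r}|U\circ\ell_r-U\circ\ell_{2r}|\le Cr^na/R .
\]
So $d\le Cra/R$. Summing over dyadic radii, $|\ell_{MR}-\ell_R|\le CaM\log(2M)$ in $B_{MR}$ when $M$ is a power of $2$.

For each $k$ we change coordinates by a rigid motion, moving the origin by $o(R)$, so that $\ell_R=x_n$. By \eqref{shift} and the definition of $a$,
\begin{align}
\int_{B_{MR}}|u-U(x_n)|&\le CM^n\log(2M)\,aR^{n-1}&&\text{for all }M\ge1,\label{growth}\\
\int_{B_{2R}}|u-U\circ\ell|&\ge aR^{n-1}&&\text{for all admissible }\ell.\label{optimal}
\end{align}
We use the notation of Section \ref{s4} in these coordinates. By \eqref{growth}, $T(MR)\le C_Ma$ and
\begin{equation}\label{tail}
\int_{\{|x|>MR\}}|\chi|\,\omega(x/R)\,d\nu\le CM^{-s_*}aR^{n-1}.
\end{equation}
For fixed $M,N\ge1$ and large $k$, Proposition \ref{key} gives
\begin{equation}\label{apriori}
\int_{\{|x|<MR,\ |\sigma|>Na\}}|\chi|\,d\nu\le\frac{C_M}{N^2}\,aR^{n-1},\qquad\cD(MR)\le C_Ma^2\kappa(R)R^{n-3}.
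\end{equation}

\emph{Step 2. Compactness.} Introduce variables $(z,t,p)\in\R^{n-1}\times\R\times\R$ by $x=(Rz,p-at)$. Then $\sigma=at$ and $d\nu=aR^{n-1}\rho(p)\,dz\,dt\,dp$. Along a subsequence, $\one_\Sigma$ converges weakly-$*$ in these variables to a function $\bar g(z,t,p)\in[0,1]$. Let $\bar g_P(z,t)$ be its average over $|p|<P$.

Apply Lemma \ref{chain} with $w\equiv1$, $S=MR$ and $r=\delta R$, and use \eqref{apriori}. Tensor products pass to weak-$*$ limits, and $a/R\to0$. Hence
\[
\int_{|z|<M}\int_{\delta/2<|z'-z|<\delta}\iint_{t'<t}\bar g_P(z,t)\bigl(1-\bar g_P(z',t')\bigr)\,dt'\,dt\,dz'\,dz\le C_{M,P}\,\delta^{n+1-\gamma}.
\]
Divide by $\delta^{n-1}$ and let $\delta\to0$. We get $\bar g_P(z,t)(1-\bar g_P(z,t'))=0$ for a.e.\ $z$ and $t'<t$. So $\bar g_P=\one_{\{t<v(z)\}}$ for some $v:\R^{n-1}\to[-\infty,\infty]$. Since $0\le\bar g\le1$ and $P$ is arbitrary, $v$ does not depend on $P$ and $\bar g=\one_{\{t<v(z)\}}$. As in the kinetic formulation of conservation laws \cite{Pe}, weak convergence of indicator functions to an indicator function implies convergence in $L^1_{\rm loc}$. By \eqref{growth},
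\begin{equation}\label{vgrowth}
\int_{|z|<M}|v|\,dz\le CM^n\log(2M)\qquad(M\ge1).
\end{equation}

The region $\{|x|<MR,\ |\sigma|\le Na,\ |p|>P\}$ has $\nu$-measure at most $C_MNaR^{n-1}\int_{|p|>P}\rho$. Together with \eqref{tail} and \eqref{apriori}, this shows that no mass escapes:
\begin{equation}\label{strong}
\omega(x/R)\,\chi\ \longrightarrow\ \omega(z)\bigl(\one_{\{t<v(z)\}}-\one_{\{t<0\}}\bigr)\qquad\text{in }L^1(\rho(p)\,dz\,dt\,dp).
\end{equation}

\emph{Step 3. First variation.} Fix $f\in C_c^\infty(\R^{n-1})$ and $\zeta\in C_c^\infty(\R)$ with $\zeta=1$ on $[-4,4]$. Let $\varphi(x)=f(x'/R)\zeta(x_n/R)$, which is supported in a ball $\Omega=B_{M_0R}$. Constants may now depend on $f$ and $\zeta$. Put
\[
\mathcal N=a\,\kappa(R)R^{n-3}.
\]
For fixed values of $u(x)$ and $u(y)$, the quantity $D[u](x,y)$ depends only on $l=x_n-y_n$:
\[
D[u](x,y)=\int_{U^{-1}(u(y))+l}^{U^{-1}(u(x))}\bigl(U(p-l)-u(y)\bigr)\rho(p)\,dp .
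\]
Its derivative in $l$ is $-Z(x,y)$, where
\[
Z(x,y)=\int\rho(p)\rho(p-l)\bigl(\chi(x,p)-\chi(y,p-l)\bigr)\,dp,\qquad|Z|\le C\min\{1,|x-y|\}.
\]
Let $\Phi_\eps(x)=x+\eps\varphi(x)e_n$. By Lemma \ref{calib}, $\iint_{Q(\Omega)}KD[u\circ\Phi_\eps^{-1}]$ has a minimum at $\eps=0$. Change variables by $\Phi_\eps$ and differentiate, which is allowed by \eqref{K1} and the bounds on $D$ and $Z$. With $\delta\varphi=\varphi(x)-\varphi(y)$ we find
\[
\iint KZ\,\delta\varphi=\iint D[u]\Bigl(K\,\bigl(\varphi_{x_n}(x)+\varphi_{x_n}(y)\bigr)+\partial_nK\,\delta\varphi\Bigr),
\]
where the kernels are evaluated at $x-y$. The right-hand side is bounded in absolute value by $CR^{-1}\iint_{Q(\Omega)}KD[u]$.

By \eqref{dD}, $D[u](x,y)\le2|u(x)-U(x_n)|+2|u(y)-U(y_n)|$. We use this for the pairs with one point outside $B_{MR}$, where $M\ge2M_0$. Then \eqref{growth}, \eqref{tail} and \eqref{apriori} give
\[
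\Bigl|\iint KZ\,\delta\varphi\Bigr|\le\frac CR\,\cD(MR)+CM^{-s_*}aR^{2n-2}K(R)\le\Bigl(C_M\frac aR+CM^{-s_*}\Bigr)\mathcal N .
\]
As $M$ is arbitrary, the left-hand side is $o(\mathcal N)$. By the symmetry in $x$ and $y$, this reads
\begin{equation}\label{weak}
\int\chi\,\Lambda\varphi\,d\nu-\int\chi\,\varphi_{x_n}(x)\,b(p)\,d\nu=o(\mathcal N),
\end{equation}
where
\begin{align*}
\Lambda\varphi(x,p)&=\int K(h)\rho(p+h_n)\bigl(\varphi(x)-\varphi(x+h)+\one_{B_R}(h)\,h\cdot\nabla\varphi(x)\bigr)\,dh,\\
b(p)&={\rm PV}\!\int_{B_R}K(h)\rho(p+h_n)\,h_n\,dh .
\end{align*}

\emph{Step 4. The second integral in \eqref{weak} is $o(\mathcal N)$.} Let $\psi$ be the positive or the negative part of $\varphi_{x_n}$. It is supported in $\Omega\cap\{|x_n|\ge4R\}$, with $0\le\psi\le C/R$ and $|\nabla\psi|\le C/R^2$. Put $M_1=M_0+2$ and
\[
F(p)=\int\psi(x)\chi(x,p)\,dx,\qquad m(p)=\int_{B_{M_1R}\cap\{|x_n|>R\}}|\chi(x,p)|\,dx .
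\]
By \eqref{strong}, $\int m\rho\,dp=o(aR^{n-1})$. Pairing $h$ with $-h$,
\begin{equation}\label{drift}
\Bigl|\int\chi\,\psi\,b\,d\nu\Bigr|\le\int_{B_R}K(h)|h|\int\rho(p)\rho(p+h_n)\,|F(p)-F(p+h_n)|\,dp\,dh .
\end{equation}

Fix $N\ge1$ and let $\eps=Na/R$, so that $\eps\le1/2$ for large $k$. For $|\tau|<\eps|h|$ set
\[
q=p+h_n,\qquad\tilde h=h+\tau e_n,\qquad X=(x,p),\qquad Y=(x+\tilde h,q).
\]
Then $\sigma(Y)=\sigma(X)-\tau$. Translating the variable in $F(q)$ by $\tilde h$ gives
\[
F(p)-F(q)=\int\psi(x)\bigl(\one_\Sigma(X)-\one_\Sigma(Y)\bigr)dx+O\bigl(|\tau|R^{n-2}\one_{\{|p|>R\}}\bigr)+O\bigl(|h|R^{-2}m(q)\bigr).
\]
The difference $\one_\Sigma(X)-\one_\Sigma(Y)$ is at most $\Theta(X,Y)$ if $\tau>0$, and at least $-\Theta(Y,X)$ if $\tau<0$. Averaging over each sign of $\tau$, we obtain
\begin{multline*}
|F(p)-F(q)|\le\frac{C}{\eps R|h|}\int_{|\tau|<\eps|h|}\int_\Omega\bigl(\Theta(X,Y)+\Theta(Y,X)\bigr)\,dx\,d\tau\\
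+C\eps|h|R^{n-2}\one_{\{|p|>R\}}+C|h|R^{-2}m(q).
\end{multline*}
Insert this in \eqref{drift}. In the first term, the change of variables $(h,\tau)\mapsto(\tilde h,q)$ preserves measure and $K(h)\le CK(\tilde h)$. In the other two we use \eqref{sph}. By \eqref{apriori}, the result is at most
\[
\frac{C\,\cD(M_1R)}{Na}+CN\mathcal N\int_{|p|>R}\rho+C\frac{\kappa(R)}{R^2}\int m\rho\le\Bigl(\frac CN+o(1)\Bigr)\mathcal N .
\]
Since $N$ is arbitrary, the assertion follows. Thus \eqref{weak} becomes
\begin{equation}\label{lin}
\iiint\chi\ \frac{R^2}{\kappa(R)}\Lambda\varphi\ \rho(p)\,dz\,dt\,dp\longrightarrow0 .
\end{equation}

\emph{Step 5. The function $v$ is affine.} By \eqref{K1} and \eqref{sph},
\[
\frac{R^2}{\kappa(R)}|\Lambda\varphi(x,p)|\le C\omega(x/R).
\]
In view of \eqref{strong}, we only need the behavior of $R^2\kappa(R)^{-1}\Lambda\varphi$ at a fixed point $(z,t,p)$. There $x_n=o(R)$, so $\varphi(x+h)=f(z+h'/R)$ for $|h|<R$.

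Suppose $s_*<1/2$. By \eqref{sph}, the region $|h|<\delta R$ contributes $O(\delta^\gamma)$ in the limit. In the remaining region we put $h'=Rz'$ and use \eqref{K2} and $\int\rho=2$. This gives
\[
\frac{R^2}{\kappa(R)}\Lambda\varphi\to2c_*\,{\rm PV}\!\int_{\R^{n-1}}\frac{f(z)-f(z+z')}{|z'|^{n+2s_*}}\,dz'=c\,(-\Delta)^{s_*+1/2}f(z).
\]
So $(-\Delta)^{s_*+1/2}v=0$ in $\R^{n-1}$ in the sense of distributions, and $\int|v|\,\omega\,dz<\infty$ by \eqref{vgrowth}. By Fall's theorem \cite{Fa}, such a function is affine.

Suppose $s_*\ge1/2$. The region $|h|>\delta R$ now contributes $o(1)$, since $c_*=0$. Taylor's formula gives
\[
\frac{R^2}{\kappa(R)}\Lambda\varphi=-\alpha_R(p)\Delta f(z)+o(1),\qquad\alpha_R(p)=\frac{\int_{B_R}K(h)\rho(p+h_n)|h'|^2dh}{2(n-1)\kappa(R)} .
\]
By \eqref{sph}, $0\le\alpha_R\le C$. Restricting the integral to $|h_n|\le\min\{1,|h|/2\}$ shows that $\alpha_R\ge c$ on $[-1,1]$. Hence \eqref{lin} yields $\int v\,\Delta f\,dz=0$. So $v$ is harmonic, and it is affine by \eqref{vgrowth}.

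\emph{Step 6. Contradiction.} Let $\tilde\ell(x)=x_n+av(x'/R)$. The subgraph of $U\circ\tilde\ell$ is $\{t<v(z)\}$, so \eqref{strong} gives $\int_{B_{2R}}|u-U\circ\tilde\ell|=o(aR^{n-1})$. Since $|\nabla\tilde\ell|=1+O(a^2/R^2)$, the function $\ell=\tilde\ell/|\nabla\tilde\ell|$ satisfies $|\ell-\tilde\ell|=O(a^2/R)=o(a)$ in $B_{2R}$. By \eqref{shift},
\[
\int_{B_{2R}}|u-U\circ\ell|=o(aR^{n-1}),
\]
which contradicts \eqref{optimal}.
\end{proof}

To apply Theorem \ref{flat} to layer solutions, we assume that
\begin{equation}\label{cones}
\text{every nontrivial $s_*$-minimizing cone in $\R^{n-1}$ is a half-space.}
\end{equation}
The next lemma is essentially the Bernstein theorem of De Giorgi (see \cite{Gi}) and of Figalli and Valdinoci \cite{FV}. We include the argument because our sets need not be subgraphs of finite functions.

\begin{lem}\label{bern}
Assume \eqref{cones}. If $E\subset\R^n$ is a nontrivial $s_*$-minimizing set and $E+te_n\subset E$ for all $t>0$, then $E$ is a half-space.
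\end{lem}

\begin{proof}
We use the following standard facts; see \cite{Gi} for $s_*\ge1/2$ and \cite{CRS,BFV,FV} for $s_*<1/2$. A blow-down $E_\infty$ of $E$ is a nontrivial minimizing cone. By \eqref{cones} and dimension reduction, it is smooth away from $0$. If it is a half-space, then so is $E$.

Let $\mathbf n$ be the inner normal of $E_\infty$. The closed cone $\{e: e\cdot\mathbf n\ge0\text{ on }\partial E_\infty\setminus\{0\}\}$ contains $e_n$ and is not $\R^n$, so it has a boundary point $e\ne0$. By compactness of the link, $j=e\cdot\mathbf n\ge0$ vanishes at some $x_0\ne0$. The function $j$ is a Jacobi field. If $s_*<1/2$, the Jacobi equation \cite{DdPW} at $x_0$ reads
\[
\int_{\partial E_\infty}j(y)\,|x_0-y|^{-n-2s_*}\,d\cH^{n-1}(y)=0,
\]
so $j\equiv0$. If $s_*\ge1/2$, the same follows from the strong maximum principle, since the link is connected by Frankel's theorem. Thus $E_\infty$ is invariant in the direction $e$. It is then smooth at $0$, and hence a half-space.
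\end{proof}

\begin{thm}\label{general}
Let $n\ge3$ and assume \eqref{H} and \eqref{cones}. Then every layer solution of \eqref{eq} has 1-D symmetry.
\end{thm}

\begin{proof}
A layer solution $u$ is a minimizer by Lemma \ref{calib}. Let $x_k\in\R^n$ and $R_k\to\infty$. By Proposition \ref{blowdown} and Lemma \ref{bern}, a subsequence of $u(x_k+R_k\,\cdot)$ converges to $\bar u(y)=\sign(e\cdot y-t)$, with $|e|=1$ and $t\in[-\infty,\infty]$. It remains to show that $t=0$ when the center is fixed.

For such $\bar u$, the inequality $|\fint_{B_1}\bar u|\le1/2$ implies $|\fint_{B_2}\bar u|<1/2$. By compactness there is $R_1$ such that, for all $x$ and all $R\ge R_1$,
\[
\Bigl|\fint_{B_R(x)}u\Bigr|\le\frac12\quad\Longrightarrow\quad\Bigl|\fint_{B_{2R}(x)}u\Bigr|\le\frac12 .
\]
Since $u\to\pm1$ as $x_n\to\pm\infty$, there is $x_0$ with $\fint_{B_{R_1}(x_0)}u=0$. Then $|\fint_{B_{2^jR_1}(x_0)}u|\le1/2$ for all $j\ge0$. So every blow-down $\bar u$ centered at $x_0$, or equivalently at $0$, satisfies $|\fint_{B_r}\bar u|\le1/2$ for arbitrarily small radii $r$. This forces $t=0$. Hence \eqref{asflat} holds, and Theorem \ref{flat} applies.
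\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The cases $n=2$, and $n=3$ with $s_*\ge1/2$, are \cite[Theorem 1.1]{CS}. In all other cases with $n\ge3$, condition \eqref{H} holds, and by Theorem \ref{general} it suffices to check \eqref{cones}.

For (a), nontrivial $s$-minimizing cones in $\R^2$ are half-planes for all $s<1/2$, by Savin and Valdinoci \cite{SV2}. For (b), area-minimizing cones are flat in dimensions at most $7$, by Simons' theorem (see \cite{Gi}). For (c), the same is true for $s$-minimizing cones when $s<1/2$ is close to $1/2$, by Caffarelli and Valdinoci \cite{CV}. For (d), nontrivial $s$-minimizing cones in $\R^3$ are half-spaces for small $s$, by Tsiamis \cite[Theorem 1.1]{Ts}.
\end{proof}

\begin{rem}
Nondegeneracy of the wells is used only in Steps 2 and 3 of the proof of Proposition \ref{key}. We do not know whether case (b) holds without it. Any further classification of minimizing cones extends Theorem \ref{main} through Theorem \ref{general}. On the other hand, according to \cite{Pa}, condition \eqref{cones} fails for $n=8$ and small $s_*$.
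\end{rem}

\begin{thebibliography}{99}

\bibitem{AB} G. Alberti, G. Bellettini, \emph{A nonlocal anisotropic model for phase transitions. I. The optimal profile problem}, Math. Ann. 310 (1998).

\bibitem{AC} L. Ambrosio, X. Cabr\'e, \emph{Entire solutions of semilinear elliptic equations in $\R^3$ and a conjecture of De Giorgi}, J. Amer. Math. Soc. 13 (2000).

\bibitem{BFV} B. Barrios, A. Figalli, E. Valdinoci, \emph{Bootstrap regularity for integro-differential operators and its application to nonlocal minimal surfaces}, Ann. Sc. Norm. Super. Pisa 13 (2014).

\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, \emph{Another look at Sobolev spaces}, in Optimal Control and Partial Differential Equations, IOS Press, 2001.

\bibitem{CC} X. Cabr\'e, E. Cinti, \emph{Sharp energy estimates for nonlinear fractional diffusion equations}, Calc. Var. Partial Differential Equations 49 (2014).

\bibitem{CCS} X. Cabr\'e, E. Cinti, J. Serra, \emph{Stable solutions to the fractional Allen--Cahn equation in the nonlocal perimeter regime}, arXiv:2111.06285.

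\bibitem{CEF} X. Cabr\'e, I. U. Erneta, J.-C. Felipe-Navarro, \emph{A Weierstrass extremal field theory for the fractional Laplacian}, arXiv:2211.16536; \emph{Null-Lagrangians and calibrations for general nonlocal functionals and an application to the viscosity theory}, arXiv:2312.11636.

\bibitem{CS} X. Cabr\'e, J. Serra, \emph{An extension problem for sums of fractional Laplacians and 1-D symmetry of phase transitions}, Nonlinear Anal. 137 (2016); arXiv:1510.01596.

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre, O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010).

\bibitem{CV} L. Caffarelli, E. Valdinoci, \emph{Regularity properties of nonlocal minimal surfaces via limiting arguments}, Adv. Math. 248 (2013).

\bibitem{CFFFS} H. Chan, X. Fern\'andez-Real, A. Figalli, E. Florit-Simon, J. Serra, \emph{Stable solutions of the Allen--Cahn equation in dimension three are one-dimensional}, arXiv:2609.30194.

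\bibitem{Co} M. Cozzi, \emph{Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes}, J. Funct. Anal. 272 (2017).

\bibitem{DdPW} J. D\'avila, M. del Pino, J. Wei, \emph{Nonlocal $s$-minimal surfaces and Lawson cones}, J. Differential Geom. 109 (2018).

\bibitem{DFV} S. Dipierro, A. Farina, E. Valdinoci, \emph{A three-dimensional symmetry result for a phase transition equation in the genuinely nonlocal regime}, arXiv:1705.00320.

\bibitem{DSTV} S. Dipierro, J. Serra, R. Tsiamis, E. Valdinoci, \emph{Stable $s$-minimal hypersurfaces in dimensions seven and eight}, arXiv:2611.17249.

\bibitem{DSV} S. Dipierro, J. Serra, E. Valdinoci, \emph{Improvement of flatness for nonlocal phase transitions}, Amer. J. Math. 142 (2020).

\bibitem{Fa} M. M. Fall, \emph{Entire $s$-harmonic functions are affine}, Proc. Amer. Math. Soc. 144 (2016).

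\bibitem{FS} A. Figalli, J. Serra, \emph{On stable solutions for boundary reactions: a De Giorgi-type result in dimension $4+1$}, Invent. Math. 219 (2020).

\bibitem{FV} A. Figalli, E. Valdinoci, \emph{Regularity and Bernstein-type results for nonlocal minimal surfaces}, J. Reine Angew. Math. 729 (2017).

\bibitem{FM} I. Fonseca, S. M\"uller, \emph{Quasi-convex integrands and lower semicontinuity in $L^1$}, SIAM J. Math. Anal. 23 (1992).

\bibitem{GG} N. Ghoussoub, C. Gui, \emph{On a conjecture of De Giorgi and some related problems}, Math. Ann. 311 (1998).

\bibitem{Gi} E. Giusti, \emph{Minimal Surfaces and Functions of Bounded Variation}, Birkh\"auser, 1984.

\bibitem{LLW} Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei, K. Wu, \emph{Stable De Giorgi conjecture of the Allen--Cahn equation in $\R^3$}, arXiv:2609.21680.

\bibitem{Lo} L. Lombardini, \emph{Approximation of sets of finite fractional perimeter by smooth sets and comparison of local and global $s$-minimal surfaces}, Interfaces Free Bound. 20 (2018).

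\bibitem{OAI} OpenAI, \emph{A positive resolution of De Giorgi's conjecture in dimension eight}, preprint (2026), github.com/openai/math.

\bibitem{Pa} G. Palatucci, \emph{A singular Lawson cone minimizing the fractional perimeter in dimension seven}, arXiv:2611.33496.

\bibitem{Pe} B. Perthame, \emph{Kinetic Formulation of Conservation Laws}, Oxford University Press, 2002.

\bibitem{S1} O. Savin, \emph{Regularity of flat level sets in phase transitions}, Ann. of Math. 169 (2009).

\bibitem{S2} O. Savin, \emph{Rigidity of minimizers in nonlocal phase transitions}, Anal. PDE 11 (2018).

\bibitem{S3} O. Savin, \emph{Rigidity of minimizers in nonlocal phase transitions II}, arXiv:1802.01710.

\bibitem{SV1} O. Savin, E. Valdinoci, \emph{$\Gamma$-convergence for nonlocal phase transitions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012).

\bibitem{SV2} O. Savin, E. Valdinoci, \emph{Regularity of nonlocal minimal cones in dimension 2}, Calc. Var. Partial Differential Equations 48 (2013).

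\bibitem{Ts} R. Tsiamis, \emph{Stable $s$-minimal cones in $\R^3$ are flat for $s$ close to zero}, arXiv:2608.21340.

\bibitem{Wa} K. Wang, \emph{A new proof of Savin's theorem on Allen--Cahn equations}, J. Eur. Math. Soc. 19 (2017).

\end{thebibliography}

\end{document}
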